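\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}_0}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_q(2)}
\newcommand{\qm}{\hat q}
\newcommand{\ot}{\otimes}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{rem}{Remark}

\title{Invariant Differential Operators on Quantum Spinors\\
via Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sp^+$ be the half spinor module attached to one of the
$4D_\pm$-calculi on $\SL$, where $q$ is not a root of unity. A short proof
is given of Heckenberger's theorem that the invariant differential
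operators on $\Sp^+$ form a commutative algebra with two generators and
one quadratic relation. This algebra is identified with the Laurent
polynomials in a single first order operator. Besides the basic
corepresentation theory of $\SL$, only products of $2\times2$ matrices
and a count of roots of polynomials are needed. The eigenvalues of all
invariant operators are obtained on the way.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A bicovariant differential calculus in the sense of S.\,L.~Woronowicz
\cite{W} supplies a quantum group with left-invariant vector fields, and
hence with differential operators. For the two $4D_\pm$-calculi on $\SL$,
I.~Heckenberger \cite{H} constructed a quantum Clifford algebra, a spinor
module $\Sp=\Sp^+\oplus\Sp^-$ and a family of Dirac operators. He then
classified the invariant differential operators. By the first theorem of
\cite[Section~7]{H}, those on $\Sp^+$ form a commutative algebra with two
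generators $\partial_0,\partial_1$ and one defining relation.

The substantial assertion is that $\partial_0$ and $\partial_1$ generate.
In \cite{H} it is deduced from the decomposition of the locally finite
part of the dual Hopf algebra into spaces of generalized
$\ell$-functionals. These spaces are split under the adjoint action by
means of Clebsch--Gordan coefficients, and dimensions are compared.
Algebras of the same kind go back, for Lie algebras, to B.~Kostant
\cite{Ko}; see also A.\,A.~Kirillov \cite{Ki}. In the quantum case they
can be approached through the separation of variables of A.~Joseph and
G.~Letzter \cite{JL}. For the reflection equation algebra, generation of
the invariant matrices by traces and matrix powers is used by J.~Donin and
A.~Mudrov \cite{DM} with a formal parameter. It is proved by M.~Domokos
and T.\,H.~Lenagan \cite{DL} for transcendental $q$, by comparison of
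Hilbert series with the classical case. These approaches rest on knowing
the multiplicities of the adjoint action on the algebra of coefficients.

Here we prove Heckenberger's theorem, for both calculi and every $q$ which
is not a root of unity, without using the adjoint action at all.
Differential operators on $\Sp^+$ are $2\times2$ matrices, and one such
matrix $M$ separates the two summands of $V_n\ot V_1$ for each simple
comodule $V_n$. By Schur's lemma every invariant operator $P$ has the form
$\alpha_n+\beta_nM$ on this space. It remains to see that $\alpha_n$ and
$\beta_n$ are polynomials in the eigenvalue of a Casimir element, and this
can be read off from the upper left entry of $P$.

The description of $M$ as a combination of two Casimir operators, with its
consequences for invariance and for the spectrum, is due to P.\,N.~Bibikov
and P.\,P.~Kulish \cite[Section~4]{BK}, who also state the quadratic
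equation. We reprove these facts in Lemma~\ref{l-spec}.
Lemma~\ref{l-diag} is the usual normal form in a generalized Weyl algebra
\cite{Ba}, and testing polynomial identities on large simple modules is
familiar from Harish-Chandra's theorem. The contribution of this note is
the proof of generation built from these ingredients.

Section~\ref{s-op} recalls the definitions of \cite{H} and puts them into
matrix form. Section~\ref{s-M} contains the two lemmas. The theorem is
proved in Section~\ref{s-inv}, which ends with the full spinor module and
the eigenvalues. The textbook facts (A1)--(A3) on $\SL$ are stated in the
appendix. They are the only quoted results entering the proof; from
\cite{H} it takes definitions only.

Throughout, $q\in\C^\times$ is not a root of unity, as the
cosemisimplicity assumed in \cite{H} requires, and a square root $q^{1/2}$
is fixed. We put $\qm=q-q^{-1}$, $[2]=q+q^{-1}$ and
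$\A=\mathcal{O}(\SL)$. No involution is involved, so all three real forms
are covered. Sweedler's notation is used. The dual Hopf algebra $\A^\circ$
has unit $1=\varepsilon$ and acts on right $\A$-comodules by
$hv=v_{(0)}h(v_{(1)})$. This action preserves subcomodules, and it is
faithful on $\A$ because $\varepsilon(a_{(1)}h(a_{(2)}))=h(a)$. An element
of $\A^\circ$ and the corresponding scalar matrix are denoted by the same
letter.

\section{Differential operators on $\Sp^+$}
\label{s-op}

Let $E,F,K^{\pm1},\varepsilon_-$ and the Casimir element
\[
\Omega=\qm^2FE+qK^2+q^{-1}K^{-2}
\]
be the functionals described in the appendix. We set
$(\kappa,\nu)=(1,1)$ for the $4D_+$-calculus and
$(\kappa,\nu)=(\varepsilon_-,-1)$ for the $4D_-$-calculus. By (A1) and
(A3), $\kappa$ and $\Omega$ are central in $\A^\circ$, $\kappa^2=1$, and
$\kappa$ acts on $V_n$ as $\nu^n$. The quantum tangent space of the
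calculus is spanned by
\begin{align*}
X_{11}&=-q^{1/2}\kappa K^{-1}E,&
X_{12}&=\qm^{-1}(\kappa K^{-2}-1),\\
X_{21}&=-\qm\kappa FE-q\qm^{-1}(\kappa K^2-1),&
X_{22}&=q^{-1/2}\kappa FK^{-1}.
\end{align*}
Let $\B\subset\A^\circ$ be the unital algebra generated by these four
functionals.

The spinor module $\Sp^+$ is a free left $\A$-module with basis
$\psi_1,\psi_2$. It carries the right coaction
\begin{equation}\label{e-coact}
\varDelta_{\mathrm R}(a\psi_i)=\sum_j a_{(1)}\psi_j\ot a_{(2)}u^j_i\chi ,
\end{equation}
where $\chi$ is an invertible group-like element of a Hopf algebra
containing $\A$.

\begin{defin}\label{d-op}
A \emph{left-invariant differential operator} on $\Sp^+$ is a linear map
\[
a\psi_i\mapsto\sum_j a_{(1)}P_{ji}(a_{(2)})\psi_j,\qquad
P=(P_{ij})\in\mathrm{Mat}_2(\B).
\]
It is called \emph{invariant} if it commutes with $\varDelta_{\mathrm R}$.
The algebra of invariant differential operators is denoted by
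$\D(\Sp^+)$.
\end{defin}

The operator determines the matrix $P$, and composition corresponds to the
matrix product, so we identify the two. The invertible factor $\chi$
cancels from the invariance condition. Hence $P$ is invariant if and only
if it is an endomorphism of the tensor product comodule $\Sp^+=\A\ot V_1$.
Since the entries of $P$ preserve the subcomodules of $\A$, (A1) shows
that invariance, and likewise any equation between such matrices, can be
tested on the spaces $V_n\ot V_1$, $n\ge0$.

The operators $\partial_0$ and $\partial_1$ of \cite{H} are the matrices
given by
\[
\partial_0=-\frac1{[2]}\sum_{k,l}\hat C_{kl}Y_{kl},\qquad
\partial_0+\partial_1=Y\hat C,
\]
where
\[
\hat C=\begin{pmatrix}0&-q^{-1/2}\\ q^{1/2}&0\end{pmatrix},\qquad
Y=(X_{ij})-q^{1/2}\qm^{-1}\hat C .
\]
To simplify them we introduce the functionals
\[
z=\kappa\Omega,\qquad t=q\kappa K^{-2},\qquad
e=q^{1/2}\qm\,\kappa K^{-1}E,\qquad f=q^{1/2}\qm\,\kappa FK^{-1}
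\]
and the matrix
\[
M=\begin{pmatrix}t&e\\ f&z-q^{-2}t\end{pmatrix}.
\]
Inserting the $X_{ij}$ gives
\[
\qm Y=\begin{pmatrix}-e&q^{-1}t\\ q^{-2}t-z&q^{-1}f\end{pmatrix}.
\]
Therefore $\B$ is generated by $z,t,e,f$. Moreover,
$[2]\qm\,\partial_0=q^{1/2}z$ and $\qm Y\hat C=q^{-1/2}M$, that is,
\begin{equation}\label{e-change}
M=q^{1/2}\qm\,(\partial_0+\partial_1),\qquad
z-M=q^{1/2}\qm\,(q^{-2}\partial_0-\partial_1).
\end{equation}

\section{The matrix $M$}
\label{s-M}

For $n\ge0$ and $0\le j\le n$ put
\[
\mu_n=\nu^nq^{n+1},\qquad z_n=\mu_n+\mu_n^{-1},\qquad
t_{n,j}=\nu^nq^{2j-n+1}.
\]
By (A3), $z$ acts on $V_n$ as $z_n$, and $tv_j=t_{n,j}v_j$. As $q$ is not
a root of unity, the numbers $\mu_n^{\pm1}$, $n\ge0$, are pairwise
distinct. Hence so are the $z_n$. For fixed $n$ the numbers
$t_{n,0},\dots,t_{n,n}$ are pairwise distinct as well.

\begin{lemma}\label{l-spec}
On the summand $V_{n\pm1}$ of $V_n\ot V_1$ the matrix $M$ acts as the
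scalar $\mu_n^{\pm1}$. In particular, $z$ and $M$ are invariant, and
\begin{equation}\label{e-quad}
M(z-M)=1 .
\end{equation}
\end{lemma}

\begin{proof}
A functional $h\in\A^\circ$ acts on the comodule $\A\ot V_1$ by the matrix
$\rho(h)$ with entries $h_{(1)}\,h_{(2)}(u^i_j)$. By \eqref{e-copr} and
\eqref{e-pair} we have $\rho(K)=\mathrm{diag}(q^{-1/2}K,q^{1/2}K)$ and
\[
\rho(FE)=
\begin{pmatrix}q^{-1/2}F&K^{-1}\\0&q^{1/2}F\end{pmatrix}
\begin{pmatrix}q^{-1/2}E&0\\K^{-1}&q^{1/2}E\end{pmatrix}
=\begin{pmatrix}q^{-1}FE+K^{-2}&q^{1/2}K^{-1}E\\
q^{1/2}FK^{-1}&qFE\end{pmatrix}.
\]
Thus $\rho(\Omega)=\qm^2\rho(FE)+
\mathrm{diag}(K^2+K^{-2},\,q^2K^2+q^{-2}K^{-2})$, and so
\[
\rho(\Omega)-q^{-1}\Omega=
\qm\begin{pmatrix}qK^{-2}&q^{1/2}\qm K^{-1}E\\
q^{1/2}\qm FK^{-1}&\qm^2FE+qK^2\end{pmatrix}=\qm\,\kappa M .
\]
By (A3), the scalar matrices $\kappa$ and $q^{-1}\Omega$ act on
$V_n\ot V_1$ as $\nu^n$ and $q^n+q^{-n-2}$, while $\rho(\Omega)$ acts on
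the summand $V_{n+1}$ as $q^{n+2}+q^{-n-2}$ and on $V_{n-1}$ as
$q^n+q^{-n}$. This gives the eigenvalues $\nu^nq^{\pm(n+1)}$ of $M$.

By (A2) the two summands exhaust $V_n\ot V_1$. Since $z$ and $M$ are
scalars on each of them, both are invariant. Equation \eqref{e-quad}
follows from $\mu_n^{\pm1}(z_n-\mu_n^{\pm1})=1$.
\end{proof}

\begin{lemma}\label{l-diag}
For each $p\in\B$ there is a polynomial $g\in\C[x,y]$ such that, for all
$n\ge0$, the matrix of $p$ in the basis $v_0,\dots,v_n$ of $V_n$ has the
diagonal entries $g(z_n,t_{n,j})$, $j=0,\dots,n$.
\end{lemma}

\begin{proof}
The four entries of \eqref{e-quad} read
\[
ef=t(z-t)-1,\qquad et=q^2te,\qquad ft=q^{-2}tf,\qquad
fe=q^{-2}t(z-q^{-2}t)-1 .
\]
Let $R$ be the commutative unital algebra generated by $z$ and $t$. By
these relations the space $R+\sum_{k\ge1}(Re^k+Rf^k)$ is stable under left
multiplication by $z,t,e,f$. It contains $1$, so it equals $\B$. Write $p$
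accordingly and let $g(z,t)$ be its term in $R$. The other terms have zero
diagonal, because $R$ acts diagonally and $e^k$, $f^k$ send $v_j$ to
multiples of $v_{j-k}$, $v_{j+k}$.
\end{proof}

\section{Invariant differential operators}
\label{s-inv}

\begin{thm}[Heckenberger]\label{t-main}
For each of the $4D_\pm$-calculi, $\D(\Sp^+)$ is the commutative unital
algebra with generators $\partial_0,\partial_1$ and the single defining
relation
\begin{equation}\label{e-rel}
\partial_1^2+q^{-1}\qm\,\partial_0\partial_1-q^{-2}\partial_0^2
=-q^{-1}\qm^{-2}\,\mathrm{id}.
\end{equation}
Equivalently, it is the algebra of Laurent polynomials in $M$.
\end{thm}

\begin{proof}
First we treat the relation. The linear substitution \eqref{e-change} is
invertible, since $1+q^{-2}\ne0$, and it turns \eqref{e-rel} into
\eqref{e-quad}. Hence we have to show that the homomorphism
\[
\C[x,y]/(xy-1)=\C[x,x^{-1}]\longrightarrow\D(\Sp^+),\qquad
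x\mapsto M,\quad y\mapsto z-M,
\]
which exists by Lemma~\ref{l-spec}, is bijective. It is injective because
$M$ has infinitely many eigenvalues.

For surjectivity let $P\in\D(\Sp^+)$. By (A2) and Schur's lemma, $P$ is a
scalar on each simple summand of $V_n\ot V_1$. There are at most two
summands, and $M$ has different eigenvalues on them. Thus there are
$\alpha_n,\beta_n\in\C$ with
\begin{equation}\label{e-schur}
P=\alpha_n+\beta_nM\quad\text{on }V_n\ot V_1 .
\end{equation}
The upper left entry of this equation says that $P_{11}=\alpha_n+\beta_nt$
on $V_n$. Let $g=\sum_{k=0}^dg_k(x)y^k$, with $d\ge1$, be a polynomial as
in Lemma~\ref{l-diag} for $p=P_{11}$. Comparing diagonal entries, we find
that
\begin{equation}\label{e-poly}
g(z_n,y)-\alpha_n-\beta_ny\in\C[y]
\end{equation}
has the $n+1$ distinct roots $t_{n,0},\dots,t_{n,n}$.

For $n\ge d$ the polynomial \eqref{e-poly} is therefore zero. So each
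$g_k$ with $k\ge2$ vanishes at the infinitely many points $z_n$, $n\ge d$,
and hence $g_k=0$. Now \eqref{e-poly} has degree at most one, so it is
zero for all $n\ge1$. This means that $\alpha_n=g_0(z_n)$ and
$\beta_n=g_1(z_n)$. By \eqref{e-schur}, the invariant operator
\[
Q=P-g_0(z)-g_1(z)M
\]
vanishes on $V_n\ot V_1$ for $n\ge1$. On the simple comodule $V_0\ot V_1$
it is a scalar. This scalar is the value of $Q_{11}=P_{11}-g(z,t)$ on the
one-dimensional space $V_0$, which is zero by the choice of $g$. Hence
$P=g_0(z)+g_1(z)M$, a polynomial in $M$ and $z-M$.
\end{proof}

The other half $\Sp^-$ of the spinor module is also free of rank two, and
its coaction is again given by \eqref{e-coact}. Differential operators on
$\Sp=\Sp^+\oplus\Sp^-$ are defined as in Definition~\ref{d-op}, with
$4\times4$ matrices over $\B$.

\begin{cor}
The algebra of invariant differential operators on $\Sp$ is
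$\mathrm{Mat}_2(\C[M,M^{-1}])$.
\end{cor}

\begin{proof}
A $4\times4$ matrix is invariant if and only if its four $2\times2$ blocks
are. Apply Theorem~\ref{t-main} to each block.
\end{proof}

\begin{cor}\label{c-spec}
Every invariant differential operator on $\Sp^+$ is diagonalizable. If it
equals $\varphi(M)$ for a Laurent polynomial $\varphi$, its eigenvalues
are $\varphi(\mu_n)$, $n\ge0$, and $\varphi(\mu_n^{-1})$, $n\ge1$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{t-main} with Lemma~\ref{l-spec} and (A1).
\end{proof}

\begin{rem}
By \eqref{e-change}, the Dirac operator $D$ computed in
\cite[Section~7]{H} has the two off-diagonal blocks
$\qm^{-1}(M^{-1}-\lambda)$ and $-[2]c_1\qm^{-1}(M-\lambda')$. Here the
constant $c_1$ comes from the metric and $\lambda,\lambda'$ from the
connection. Thus
\[
D^2=-[2]c_1\qm^{-2}(M^{-1}-\lambda)(M-\lambda')
\]
on both halves of $\Sp$, and Corollary~\ref{c-spec} gives its eigenvalues
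without the graphical calculus used there.
\end{rem}

\appendix
\section{On the corepresentations of $\SL$}

Let $u=(u^i_j)$ be the matrix of generators of $\A$, with coproduct
$\varDelta u^i_j=\sum_ku^i_k\ot u^k_j$. The functionals
$E,F,K^{\pm1}\in\A^\circ$ satisfy the relations $KE=qEK$, $KF=q^{-1}FK$
and $EF-FE=(K^2-K^{-2})/\qm$. Their coproducts are
\begin{equation}\label{e-copr}
\varDelta E=E\ot K+K^{-1}\ot E,\quad
\varDelta F=F\ot K+K^{-1}\ot F,\quad
\varDelta K=K\ot K,
\end{equation}
and their values on the generators are
\begin{equation}\label{e-pair}
E(u)=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
F(u)=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
K(u)=\begin{pmatrix}q^{-1/2}&0\\0&q^{1/2}\end{pmatrix}.
\end{equation}
The functional $\varepsilon_-$ is the character with
$\varepsilon_-(u^i_j)=-\delta^i_j$.

For $n\ge0$ let $V_n$ be the simple right $\A$-comodule of dimension
$n+1$, and put $V_{-1}=0$. In particular, $V_1$ has a basis
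$\psi_1,\psi_2$ with coaction $\psi_i\mapsto\sum_j\psi_j\ot u^j_i$. For
$q$ not a root of unity the following holds
\cite[Sections 3.1, 3.2, 3.4, 4.2 and 4.4]{KS}.

\begin{itemize}
\item[(A1)] The right comodule $\A$ is a direct sum of copies of the
$V_n$, and every $V_n$ occurs.
\item[(A2)] $V_n\ot V_1\cong V_{n+1}\oplus V_{n-1}$ for $n\ge0$.
\item[(A3)] $V_n$ has a basis $v_0,\dots,v_n$ such that
\[
Kv_j=q^{n/2-j}v_j,\qquad Ev_j\in\C v_{j-1},\qquad Fv_j\in\C v_{j+1},
\]
where $v_j=0$ for $j<0$ and for $j>n$. The functionals $\varepsilon_-$ and
$\Omega$ act on $V_n$ as the scalars $(-1)^n$ and $q^{n+1}+q^{-n-1}$.
\end{itemize}

\end{document}
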